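\documentclass[11pt,letterpaper]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}

\newcommand{\M}{\mathcal{M}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\eps}{\epsilon}
\newcommand{\vph}{\varphi}
\newcommand{\E}{\mathbb{E}_{\rm WP}^g}
\newcommand{\Prob}{\mathop{\rm Prob}\nolimits_{\rm WP}^g}
\DeclareMathOperator{\sys}{sys}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\arcsinh}{arcsinh}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}
\newtheorem*{def*}{Definition}

\begin{document}

\title[A short proof of PGT for large genus]{A short proof of the prime geodesic theorem for large genus and of the Lipnowski-Wright conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

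\begin{abstract}
Wu and Xue proved that on a Weil-Petersson random hyperbolic surface of large genus $g$ the error in the Prime Geodesic Theorem is $O(g\,t^{\frac34+\eps})$, and that typical closed geodesics change from simple to non-simple at length $\sqrt g$. We give a short proof of both results. The main step bounds the number of non-simple closed geodesics by a sum over embedded pairs of pants. It replaces the counting of filling geodesics in subsurfaces, and it yields the spectral gap $\frac3{16}-\eps$, which the original proof quotes. No intersection numbers appear in the argument.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a closed hyperbolic surface of genus $g\geq2$ with Laplace eigenvalues $0=\lambda_0<\lambda_1\leq\lambda_2\leq\cdots$, and put $s_j=\frac12+\sqrt{\frac14-\lambda_j}$ when $\lambda_j<\frac14$. Write $\pi_X(t)$ for the number of oriented primitive closed geodesics of length at most $\ln t$, and $\Li(t)=\int_2^t\frac{dx}{\ln x}$. The Prime Geodesic Theorem (PGT), see \cite[Chapter 9]{Buser}, reads
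\[
\pi_X(t)=\Li(t)+\sum_{\frac34<s_j<1}\Li(t^{s_j})+O_X\Big(\frac{t^{3/4}}{\ln t}\Big).
\]
It gives no information when $t$ and $g$ grow together. Wu and Xue \cite{WX25} treated this regime for $X$ drawn from the moduli space $\M_g$ with the Weil-Petersson probability measure $\Prob$. The purpose of this paper is to give a simpler proof of their main results. The first is \cite[Theorem 1]{WX25}.

\begin{theorem}[Wu-Xue]\label{mt-1}
There is a universal constant $c>0$ such that for every $\eps>0$,
\[
\lim_{g\to\infty}\Prob\Big(X\in\M_g;\ |\pi_X(t)-\Li(t)|\leq c\,g\,t^{\frac34+\eps}\ \text{for all}\ t>2\Big)=1.
\]
\end{theorem}

The second concerns the expectation $\E$. It contains \cite[Theorem 3]{WX25}, which is the bound $O_\eps(g^{-1+\eps})$ for $t>g^{12}$.

\begin{theorem}\label{mt-E}
If $t\geq g^4$, then
\[
\E\left[\,\Big|1-\frac{\pi_X(t)}{\Li(t)}\Big|\,\right]=O\left(\frac{(\ln g)^7}{g}+\frac{g\ln t}{t^{1/4}}\right).
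\]
Moreover, the left side tends to $0$ as $g\to\infty$ for every choice of $t=t(g)\to\infty$.
\end{theorem}

Let $N(X,L)=\frac12\pi_X(e^L)$ count the unoriented primitive closed geodesics of length at most $L$. Let $N^s(X,L)$, $N^s_{nsep}(X,L)$ and $N^{ns}(X,L)$ count those among them which are simple, simple and non-separating, and non-simple. The third result is \cite[Theorem 4]{WX25}, which settled a conjecture of Lipnowski and Wright \cite[Conjecture 1.2]{LW24}.

\begin{theorem}[Wu-Xue]\label{mt-geodesic}
Let $L=L(g)\to\infty$.
\begin{enumerate}
\item If $L^2/g\to0$, then there are numbers $\delta(g)\to0$ such that
\[
\lim_{g\to\infty}\Prob\left(X\in\M_g;\ \Big|1-\frac{N^s_{nsep}(X,L)}{N(X,L)}\Big|<\delta(g)\right)=1.
\]
\item If $L^2/g\to\infty$, then
\[
\lim_{g\to\infty}\Prob\left(X\in\M_g;\ \Big|1-\frac{N^{ns}(X,L)}{N(X,L)}\Big|<\frac g{L^2}\right)=1.
\]
\end{enumerate}
\end{theorem}

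\noindent In \cite{WX25}, Part (1) is stated in the smaller range $L\geq(1-\eps_0)\ln g$.

The proofs in \cite{WX25} rest on the spectral gap $\lambda_1>\frac3{16}-\eps$ and the estimates behind it \cite{WX22}, an extension of these estimates to filling multi-curves, Monk's Weyl law \cite{Monk}, the theorem of Otal and Rosas \cite{OR}, two effective forms of PGT, and a bound for intersection numbers. The deepest ingredient is the control of non-simple geodesics of length $O(\ln g)$. In both \cite{WX22} and \cite{LW24} these are sorted by the subsurface that they fill. Wu and Xue then prove a counting theorem for filling geodesics by deforming the subsurface. Lipnowski and Wright count geodesics in tangle-free subsurfaces and remove the thin part of $\M_g$ by inclusion-exclusion. See \cite{MN26} for a survey. The gap $\frac14-\eps$ is now known \cite{AM25,HMT25}, by methods which are considerably more involved.

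We use none of these ingredients. Let $Z(X,L)$ be the number of ordered pairs of distinct, intersecting simple closed geodesics, each of length at most $L$. Our main step is a direct proof of the following bounds, which are known from \cite{WX25} with $g^\eps$ in place of $(\ln g)^6$.

\begin{theorem}\label{mt-ns}
For $1\leq L\leq5\ln g$,
\[
\E[N^{ns}(X,L)]=O\Big(\frac{(\ln g)^6}{g}e^L\Big)\quad\text{and}\quad \E[Z(X,L)]=O\Big(\frac{(\ln g)^6}{g}e^{2L}\Big).
\]
\end{theorem}

In outline, a non-simple geodesic winds once around some simple geodesic $\alpha$, leaves it, and has to come back. We follow it only until it first meets $\alpha$ or itself. The part seen so far determines an embedded graph of Euler characteristic $-1$, and hence a pair of pants. If the graph has length $l$, then the rest of the geodesic can be chosen in at most about $e^{L-l}$ ways, by the trivial area bound. The factor $e^{-l}$ cancels the exponential growth of the expected number of such pants. The subsurface filled by the whole geodesic never enters.

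Stopping at the second coincidence is the idea of Broder and Shamir \cite{BS87} for random regular graphs. Attaching a pair of pants to the first collision of a geodesic ray is the idea behind the identities of McShane \cite{McS98} and Mirzakhani \cite{Mir07}. The ways in which we use Theorem \ref{mt-ns} are also known: the trace formula is averaged at length $4\ln g$ as in \cite{WX22,LW24}, and a second moment is computed as in \cite{MP19,NWX23,WX25}.

Part (2) of Theorem \ref{mt-geodesic} needs in addition a bound for the Weil-Petersson volume $V_{g,n}(x_1,\dots,x_n)$ when a boundary is long. Set
\[
v_{g,n}(x_1,\dots,x_n)=V_{g,n}(x_1,\dots,x_n)\prod_{i=1}^n\frac{x_i/2}{\sinh(x_i/2)}.
\]

\begin{theorem}\label{mt-vol}
Let $n\geq1$ and $2g-2+n\geq2$. Then $v_{g,n}$ is non-increasing in each variable on $[0,\infty)^n$, and for $x>0$,
\[
v_{g,n}(2x,0,\dots,0)\leq\frac2{x^2}\,v_{g,n+1}(x,0,\dots,0).
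\]
\end{theorem}

\noindent The inequality comes from keeping one term of Mirzakhani's recursion. This device is due to Wu and Xue \cite{WX25}, who apply it to intersection numbers. The monotonicity lets us apply it to the volumes themselves.

\begin{rem*}
Dozier and Sapir \cite{DS23} showed by dynamical methods, using a spectral gap, that non-simple geodesics dominate when $L/(\sqrt g\ln g)\to\infty$. Guillermit \cite{Gui26} found the asymptotics of $\E[N^s_{nsep}(X,L)]$ for $L=C\sqrt g$. The auxiliary Theorems 2, 5 and 6 of \cite{WX25} are not needed here, and we do not reprove them.
\end{rem*}

\subsection*{Notations} We write $f_1\prec f_2$ or $f_1=O(f_2)$ if $|f_1|\leq Cf_2$ with $C$ universal, and $f_1\asymp f_2$ if $f_1\prec f_2\prec f_1$. Subscripts record any dependence of $C$. In statements about random surfaces $g$ is large. Closed geodesics are primitive and unoriented from now on, and $\sP(X)$ is the set of all of them.

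\subsection*{Plan of the paper} Section \ref{sec-pre} lists the results that we quote. Section \ref{sec-pgt} proves one effective form of PGT for every surface. Theorem \ref{mt-ns} is proved in Section \ref{sec-ns}, and Theorems \ref{mt-1} and \ref{mt-E} follow in Section \ref{sec-random}. Sections \ref{sec-vol} and \ref{sec-last} contain the proofs of Theorems \ref{mt-vol} and \ref{mt-geodesic}.

\section{Preliminaries}\label{sec-pre}

Apart from elementary hyperbolic geometry and surface topology, we use only the following standard facts.

\subsection*{Collars and closed geodesics}
We refer to \cite[Theorems 4.1.1 and 4.1.6, Lemma 6.6.4]{Buser}. The \emph{collar} of a simple closed geodesic $\alpha$ is its closed neighborhood of radius $\arcsinh(1/\sinh\frac{\ell(\alpha)}2)$. It is an embedded cylinder, and disjoint geodesics have disjoint collars. Call a closed geodesic \emph{short} if its length is at most $1$. Short geodesics are simple and pairwise disjoint, and outside the interiors of their collars the injectivity radius is at least $\frac12$. For every $X\in\M_g$ and $L>0$,
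\begin{equation}\label{e-buser}
N(X,L)\prec g\,e^L.
\end{equation}

\subsection*{Mirzakhani's integration formula}
Let $\Gamma$ be an ordered $k$-tuple of disjoint, pairwise non-homotopic, essential simple closed curves on a closed surface of genus $g$. Let $V_g(\Gamma,x)$ be the product of the Weil-Petersson volumes of the moduli spaces of the complementary pieces, when the curves have lengths $x=(x_1,\dots,x_k)$. For $F\geq0$, Mirzakhani \cite[Theorem 7.1]{Mir07} proved that
\begin{equation}\label{e-int}
\E\Big[\sum F(\ell(\alpha_1),\dots,\ell(\alpha_k))\Big]=\frac{C_\Gamma}{V_g}\int_{\R_{\geq0}^k}F(x)\,V_g(\Gamma,x)\,x_1\cdots x_k\,dx.
\end{equation}
The sum runs over the mapping class group orbit of $\Gamma$, and $V_g$ is the volume of $\M_g$. Here $0<C_\Gamma\leq1$, and $C_\Gamma=2^{-k}$ if $\Gamma$ does not separate.

\subsection*{Weil-Petersson volumes}
Write $V_{g,n}=V_{g,n}(0,\dots,0)$. We have $V_{0,3}(x)=1$, and we normalize $V_{1,1}(x)=\frac{x^2+4\pi^2}{48}$. We need three estimates:
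\begin{gather}
1-O_n\Big(\frac{x_1^2+\dots+x_n^2}{g}\Big)\leq\frac{v_{g,n}(x_1,\dots,x_n)}{V_{g,n}}\leq1,\label{e-sinh}\\
\frac{V_{g-1,n+2}}{V_{g,n}}=1+O_n\Big(\frac1g\Big),\qquad V_{g,n+1}\asymp(2g-2+n)V_{g,n},\label{e-ratio}\\
\sum_{\Gamma\ \text{separating}}V_g(\Gamma,0)\prec_k\frac{V_g}g.\label{e-sep}
\end{gather}
The upper bound in \eqref{e-sinh} holds in every genus, and the sum in \eqref{e-sep} is over the orbits of $k$-tuples with disconnected complement. For \eqref{e-sinh} see \cite[Proposition 3.1]{MP19} and \cite[Lemma 22]{NWX23}, for \eqref{e-ratio} see \cite[Lemma 3.2 and Theorem 3.5]{Mir13}, and for \eqref{e-sep} see \cite[Lemma 3.2]{MP19}.

Define a measure on $[0,\infty)$ and its distribution function by
\[
d\mu(x)=\frac{2\sinh^2(x/2)}x\,dx,\qquad M(L)=\mu([0,L]).
\]
For $L\geq\ln2$ we have $2M(L)=\Li(e^L)+O(L)$ and $M(L)\asymp e^L/L$.

\begin{lemma}\label{l-simple}
Let $L\geq1$, and let $f\geq0$ be supported in $[0,L]$. The sums of $f(\ell(\alpha))$ over non-separating and over separating simple closed geodesics have expectations
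\[
\Big(1+O\Big(\frac{L^2}g\Big)\Big)\int f\,d\mu\qquad\text{and}\qquad O\Big(\frac1g\Big)\int f\,d\mu
\]
respectively. The expected number of ordered pairs of disjoint simple closed geodesics of length at most $L$ is at most $(1+O(1/g))M(L)^2$.
\end{lemma}

\begin{proof}
Apply \eqref{e-int} and \eqref{e-sinh} with $k=1,2$. Each curve bounds on two sides, so it contributes $x\big(\frac{\sinh(x/2)}{x/2}\big)^2dx=2\,d\mu(x)$. Use \eqref{e-ratio} for the non-separating orbit and \eqref{e-sep} for the others.
\end{proof}

Put $S(X)=\sum_{\alpha\ \text{short}}1/\ell(\alpha)$, and let $\sys(X)$ be the systole. The lemma with $L=1$ gives
\begin{equation}\label{e-short}
\E[S(X)]\prec1,\qquad\Prob\big(\sys(X)<g^{-2}\big)\prec g^{-4}.
\end{equation}

\subsection*{Mirzakhani's recursion}
Let
\[
H(u,x)=\frac1{1+e^{(u+x)/2}}+\frac1{1+e^{(u-x)/2}}=\frac{\cosh\frac x2+e^{-u/2}}{\cosh\frac x2+\cosh\frac u2}.
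\]
Let $n\geq1$, $2g-2+n\geq2$ and $y=(y_2,\dots,y_n)$, and let $y^{(j)}$ be $y$ with $y_j$ omitted. By \cite[Section 5]{Mir07},
\begin{equation}\label{e-rec}
\begin{aligned}
\frac{\partial}{\partial x}\big(xV_{g,n}(x,y)\big)&=\int_0^\infty\!\!\int_0^\infty H(u+u',x)\,\Phi(u,u',y)\,du\,du'\\
&+\sum_{j=2}^n\int_0^\infty\frac{H(u,x+y_j)+H(u,x-y_j)}2\,V_{g,n-1}(u,y^{(j)})\,u\,du.
\end{aligned}
\end{equation}
Here $\Phi$ is $uu'/2$ times a sum of volumes and products of volumes. We only need that it is non-negative and independent of $x$.

\subsection*{Selberg's trace formula}
Write $\lambda_j=\frac14+r_j^2$ and $\widehat\vph(r)=\int_\R\vph(x)e^{-irx}dx$. For even $\vph\in C_c^\infty(\R)$ we have \cite[Theorem 9.5.3]{Buser}
\begin{equation}\label{e-trace}
\sum_{j\geq0}\widehat\vph(r_j)=(g-1)\int_\R r\tanh(\pi r)\widehat\vph(r)\,dr+\sum_{\gamma\in\sP(X)}\sum_{k\geq1}\frac{\ell(\gamma)\,\vph(k\ell(\gamma))}{\sinh(k\ell(\gamma)/2)}.
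\end{equation}

\section{PGT for a single surface}\label{sec-pgt}

The goal of this section is the following bound.

\begin{theorem}\label{t-pgt}
For every $X\in\M_g$ and $t>2$,
\[
|\pi_X(t)-\Li(t)|\prec(g+S(X))\,t^{\frac34}+\sum_{0<\lambda_j<\frac14}\frac{t^{s_j}}{\ln t}.
\]
\end{theorem}

The method is Randol's smoothing \cite[Chapter XI]{Chavel}, as in \cite{WX25}, with a test function that gives each geodesic weight one. A crude and standard form of Weyl's law suffices.

\begin{lemma}\label{l-weyl}
For $R\geq1$ we have $\#\{j;\ |r_j|\leq R\}\prec(g+S(X))R^2$. This count includes all $\lambda_j<\frac14$.
\end{lemma}

\begin{proof}
Fix a smooth even $\eta_0\geq0$ of integral $1$ supported in $[-\frac12,\frac12]$, and put $\eta=\eta_0*\eta_0$. On $\R\cup i\R$ the function $\widehat\eta=\widehat{\eta_0}^{\,2}$ is non-negative, and it is at least $\cos^2\frac12$ where $|r|\leq1$. Apply \eqref{e-trace} to $\vph(x)=R\eta(Rx)$, whose transform is $\widehat\eta(r/R)$. The integral term is $O(gR^2)$. The last sum has at most $S(X)$ non-zero terms, since these have $k\ell(\gamma)\leq1$, and each is $O(R)$.
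\end{proof}

For $L\geq\frac14$ and $0<h\leq1$, choose a smooth even $\chi=\chi_{L,h}:\R\to[0,1]$ which equals $1$ on $[0,L]$, vanishes on $[L+h,\infty)$, and satisfies $|\chi^{(m)}|\prec h^{-m}$ for $m\leq3$. Uniformly for $s\in[\frac12,1]$,
\begin{equation}\label{e-I}
I(s):=\int_0^\infty\chi(x)\,\frac{2\sinh(x/2)}x\cosh\big((s-\tfrac12)x\big)\,dx\asymp\frac{e^{sL}}L,
\end{equation}
because the integrand is comparable to $\chi(x)e^{sx}/(1+x)$.

\begin{proposition}\label{p-explicit}
For every $X\in\M_g$,
\[
\sum_{\gamma\in\sP(X)}\chi(\ell(\gamma))=\int\chi\,d\mu+\sum_{0<\lambda_j<\frac14}I(s_j)+O\Big((g+S(X))\frac{e^{L/2}}h\Big).
\]
\end{proposition}

\begin{proof}
Apply \eqref{e-trace} to $\vph(x)=\chi(x)\sinh(x/2)/x$. The last sum becomes $\sum_\gamma\sum_k\chi(k\ell(\gamma))/k$. By \eqref{e-buser}, the terms with $k\geq2$ add up to at most
\[
\sum_{\ell(\gamma)\leq\frac{L+1}2}\frac{L+1}{\ell(\gamma)}\prec(L+1)S(X)+g\,e^{L/2}.
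\]
If $\lambda_j<\frac14$, then $\widehat\vph(r_j)=I(s_j)$. For $j=0$ this is
\[
I(1)=\int\chi\,d\mu+\int_0^\infty\chi(x)\frac{1-e^{-x}}x\,dx=\int\chi\,d\mu+O(L+1).
\]
The function $\sinh(x/2)/x=\frac12\int_0^1\cosh(ux/2)\,du$ and all its derivatives are bounded by $e^{|x|/2}$. Integrating by parts zero, one or three times, we get
\[
|\widehat\vph(r)|\prec e^{L/2}\min\{1,\ |r|^{-1},\ h^{-2}|r|^{-3}\}\qquad(r\in\R).
\]
So the integral term in \eqref{e-trace} is $O(g\,e^{L/2}/h)$. By Lemma \ref{l-weyl}, the real $r_j$ contribute
\[
\prec(g+S(X))\,e^{L/2}\sum_{m\geq0}\min\{2^m,\ h^{-2}2^{-m}\}\prec(g+S(X))\frac{e^{L/2}}h.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-pgt}]
Take $h=\frac12t^{-1/4}$. The sums in Proposition \ref{p-explicit} with $L=\ln t-h$ and with $L=\ln t$ bound $\frac12\pi_X(t)$ from below and from above. In both cases $L\geq\frac14$ and
\[
\int\chi\,d\mu=M(\ln t)+O(ht)=\tfrac12\Li(t)+O(t^{\frac34}).
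\]
It remains to apply \eqref{e-I}.
\end{proof}

\section{Counting non-simple closed geodesics}\label{sec-ns}

We prove Theorem \ref{mt-ns} in three steps, passing from closed geodesics to based loops, from loops to simple arcs, and from arcs to pairs of pants.

Write $X=G\backslash\HH$. In this section $\alpha,\beta,\kappa$ denote simple closed geodesics. Put
\[
w(\alpha)=\begin{cases}\arcsinh\big(1/\sinh\frac{\ell(\alpha)}2\big)&\text{if $\alpha$ is short},\\ 0&\text{otherwise},\end{cases}
\qquad\text{so that}\quad e^{w(\alpha)}\asymp1+\frac1{\ell(\alpha)}.
\]
Let $C(\alpha)$ and $\partial C(\alpha)$ be the sets of points at distance at most $w(\alpha)$ and exactly $w(\alpha)$ from $\alpha$. If $\alpha$ is not short, both sets equal $\alpha$. If $\alpha$ is short, $C(\alpha)$ is its collar, and each boundary circle has length $\ell(\alpha)\coth\frac{\ell(\alpha)}2<3$. The numbers $w(\alpha)$ serve only to handle short geodesics.

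Let $A\subset\HH$ be a lift of $\alpha$, let $a$ generate its stabilizer, and let $q$ be a point at distance $r$ from $A$. Then $\sinh\frac{d(q,aq)}2=\cosh r\sinh\frac{\ell(\alpha)}2$, and hence
\begin{equation}\label{e-loop}
d(q,aq)\geq2r+2\ln\sinh\frac{\ell(\alpha)}2\geq\ell(\alpha)+2(r-w(\alpha))-3.
\end{equation}

Call a point of $X$, or any of its lifts, \emph{thick} if it lies within distance $3$ of a point of injectivity radius at least $\frac12$. Comparing areas of discs, we have for thick $p\in\HH$ and all $o\in\HH$, $\rho\in\R$,
\begin{equation}\label{e-orbit}
\#\{b\in G;\ d(o,bp)\leq\rho\}\prec e^\rho.
\end{equation}

\subsection{From closed geodesics to loops}
For each $\alpha$, fix a set $Q(\alpha)$ of $O(1+\ell(\alpha))$ thick points of $\partial C(\alpha)$ such that every thick point of $\partial C(\alpha)$ is joined to one of them by an arc in $\partial C(\alpha)$ of length at most $1$. Let $n(\alpha,T)$ be the number of oriented geodesic loops of length at most $T$ which are based at a point of $Q(\alpha)$ and cannot be homotoped into $C(\alpha)$ with the base point fixed.

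\begin{lemma}\label{l-A}
For $L\geq1$,
\[
N^{ns}(X,L)\leq3\sum_{\ell(\alpha)\leq L}n(\alpha,L-\ell(\alpha)+5),\qquad Z(X,L)\leq2\sum_{\ell(\alpha)\leq L}n(\alpha,L+5).
\]
\end{lemma}

\begin{proof}
Let $\gamma$ be non-simple of length at most $L$. We find $\alpha$ with $\ell(\alpha)\leq L$ and a loop $b$ counted by $n(\alpha,L-\ell(\alpha)+5)$ such that $\gamma$ is freely homotopic to $b$ or to $a^{\pm1}b$, where $a$ generates the fundamental group of $C(\alpha)$. This gives the first bound.

If $\gamma$ meets the collar of a short geodesic $\alpha$, then it meets $\partial C(\alpha)$, all of whose points are thick. Moving the base point of $\gamma$ to $Q(\alpha)$ gives the required $b$, of length at most $L+2$.

Suppose that $\gamma$ misses all such collars. A shortest subarc of $\gamma$ with equal endpoints is a simple geodesic loop $a$, say of length $s$ and based at $q$. Write $\gamma=ab$, and let $\alpha$ be the simple closed geodesic homotopic to $a$. Lift $q$ to $\HH$ and regard $a,b$ as elements of $G$. Then $b\notin\langle a\rangle$, since $\gamma\neq\alpha$. The distance $r$ from $q$ to the axis $A$ of $a$ is at least $w(\alpha)$. Let $p$ be the point at distance $w(\alpha)$ from $A$ on the perpendicular from $q$ to $A$. By \eqref{e-loop},
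\[
d(p,bp)\leq L-s+2(r-w(\alpha))\leq L-\ell(\alpha)+3.
\]
If $p$ is thick, we finish by moving the base point to $Q(\alpha)$. This is the case when $\alpha$ is short. Otherwise $p\in A$, and \eqref{e-loop} gives
\[
d(p,q)+d(p,aq)\leq2r+\ell(\alpha)\leq s+3.
\]
Let $m$ be the point of the segment $[q,aq]$ nearest to $p$. The law of cosines gives $d(p,q')\geq d(p,m)+d(m,q')-\ln4$ for $q'=q$ and for $q'=aq$. Hence $d(p,m)\leq\frac32+\ln4<3$. As $m$ projects into $\gamma$, the point $p$ is again thick.

For the second bound, let $\alpha$ and $\beta$ cross, with $\ell(\alpha)\leq\ell(\beta)\leq L$. We claim that $\beta$ passes within $\frac32$ of a thick point of $\partial C(\alpha)$. This is clear if $\alpha$ is short or if an intersection point is thick. Otherwise neither curve is short and both meet the collar of a short geodesic $\kappa$. Then both cross $\kappa$, so both cross each circle of $\partial C(\kappa)$. These circles are thick and have length less than $3$, which proves the claim. Thus $\beta$ is freely homotopic to a loop counted by $n(\alpha,L+5)$.
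\end{proof}

\subsection{From loops to bridges}

\begin{def*}
Let $\alpha$ and $\beta$ be equal or disjoint. A \emph{bridge} from $\alpha$ to $\beta$ is an oriented geodesic arc $\sigma$ from $\alpha$ to $\beta$, orthogonal to them at its ends, whose interior is embedded and misses $\alpha\cup\beta$. Its \emph{size} and its \emph{weight} are
\[
|\sigma|=\ell(\alpha\cup\sigma\cup\beta)-w(\alpha)-w(\beta),\qquad W(\sigma)=e^{w(\alpha)+w(\beta)-|\sigma|}.
\]
If $\beta=\alpha$, its length is counted only once in $\ell(\alpha\cup\sigma\cup\beta)$.
\end{def*}

Distinct lifts of $C(\alpha)$ and $C(\beta)$ are disjoint. So $\ell(\sigma)\geq w(\alpha)+w(\beta)$ and $|\sigma|\geq\ell(\alpha\cup\beta)$. Put $R=30\ln g$.

\begin{lemma}\label{l-B}
Suppose that $\sys(X)\geq g^{-2}$, $T\geq0$ and $T+\ell(\alpha)\leq11\ln g$. Then
\[
n(\alpha,T)\prec(\ln g)^3\,e^{T+\ell(\alpha)}\sum_{\sigma\ \text{from}\ \alpha,\ |\sigma|\leq R}W(\sigma).
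\]
\end{lemma}

\begin{proof}
Fix a lift $A$ of $\alpha$ with stabilizer $\langle a\rangle$. Lift one of the $O(\ln g)$ points of $Q(\alpha)$ to a point $p$ at distance $w(\alpha)$ from $A$, and let $p_0\in A$ be its foot. We must count the $b\in G\setminus\langle a\rangle$ with $d(p,bp)\leq T$.

\smallskip
\noindent\emph{Claim.} For each such $b$ there are a bridge $\sigma$ from $\alpha$ to some $\beta$, a lift $B$ of $\beta$ joined to $A$ by a lift of $\sigma$, and a point $o\in B$ with
\begin{equation}\label{e-claim}
d(o,bp)\leq T+\ell(\alpha)-|\sigma|+w(\beta)+3.
\end{equation}

Let $\xi:[0,D]\to\HH$ be the geodesic from $p_0$ to $bp$, so that $D\leq T+w(\alpha)$. It ends in the lift of $C(\alpha)$ around $bA\neq A$. The distance from $\xi(\tau)$ to $A$ is therefore strictly increasing in $\tau$. Thus the projection of $\xi$ to $X$ is embedded until it leaves $C(\alpha)$, and it later returns to $C(\alpha)$. Let $\tau_2$ be the first time after it has left at which it either lies in $C(\alpha)$ or revisits a point.

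\underline{Case 1}: $\xi(\tau_2)$ projects into $C(\alpha)$. Then $\xi(\tau_2)$ is at distance $w(\alpha)$ from a lift $B\neq A$ of $\alpha$. Let $o\in B$ be its foot, and put $\beta=\alpha$. Prolong the projection of $\xi[0,\tau_2]$ inside $C(\alpha)$ to $\alpha$, avoiding its initial piece. (If it has returned to its exit point, first push its end slightly aside.) This gives an embedded arc whose lift joins $A$ to $B$. Since $d(A,B)\leq\tau_2+w(\alpha)$,
\begin{equation}\label{e-case1}
d(o,bp)\leq w(\alpha)+D-\tau_2\leq T-d(A,B)+3w(\alpha).
\end{equation}

\underline{Case 2}: $\xi(\tau_2)$ does not project into $C(\alpha)$. Then $\xi(\tau_2)=c\,\xi(\tau_1)$ for some $\tau_1<\tau_2$ and $c\in G$. The projection of $\xi[\tau_1,\tau_2]$ is a simple geodesic loop disjoint from $\alpha$. It is joined to $\alpha$ by an embedded stem, the projection of $\xi[0,\tau_1]$. The axis $B$ of $c$ is thus a lift of a simple closed geodesic $\beta$, equal to or disjoint from $\alpha$, and $c$ generates its stabilizer. We have $B\neq A$, because $\xi(\tau_1)$ and $c\,\xi(\tau_1)$ have different distances from $A$.

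If $\beta\neq\alpha$, an isotopy fixing $\alpha$ takes the loop to $\beta$ and carries the stem along. If $\beta=\alpha$, the loop and $\alpha$ bound an annulus. The stem lies outside it, as $B\neq A$, and we prolong the stem across the annulus. Either way we again get an embedded arc whose lift joins $A$ to $B$.

Let $r$ be the common distance from $\xi(\tau_1)$ and $\xi(\tau_2)$ to $B$, and let $o\in B$ be the foot of $\xi(\tau_2)$. Then $\tau_1\geq d(A,B)-r$, and $\tau_2-\tau_1\geq\ell(\beta)+2r-2w(\beta)-3$ by \eqref{e-loop}. Hence
\begin{equation}\label{e-case2}
d(o,bp)\leq r+D-\tau_2\leq T-d(A,B)-\ell(\beta)+w(\alpha)+2w(\beta)+3.
\end{equation}

In both cases the embedded arc meets $\alpha\cup\beta$ only at its ends, and it is essential because $A\neq B$. In the surface cut along $\alpha\cup\beta$, it is homotopic with sliding endpoints to a simple orthogeodesic \cite[Section 1.5]{Buser}. This is a bridge $\sigma$ which lifts to the common perpendicular of $A$ and $B$. So $\ell(\sigma)=d(A,B)$, and each of \eqref{e-case1} and \eqref{e-case2} implies \eqref{e-claim}. The claim is proved.

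\smallskip
The systole bound gives $w(\alpha),w(\beta)\leq2\ln g+2$. So \eqref{e-claim} implies $|\sigma|+d(o,bp)\leq14\ln g$. In particular $|\sigma|\leq R$ and $d(p_0,o)\leq D+14\ln g\leq R$.

Now fix $\sigma$. The possible lines $B$ form one $\langle a\rangle$-orbit. They are pairwise disjoint and lie on one side of $A$, so their orthogonal projections to $A$ are non-overlapping translates of one interval by multiples of $\ell(\alpha)$. Hence at most $2+2R/\ell(\alpha)\prec e^{w(\alpha)}\ln g$ of them come within $R$ of $p_0$. On each such line, $o$ lies within distance $1$ of one of $O(\ln g)$ fixed points. For each of these points, \eqref{e-orbit} and \eqref{e-claim} leave $O(e^{T+\ell(\alpha)-|\sigma|+w(\beta)})$ choices of $b$. Multiplying these bounds, and summing over $\sigma$ and $Q(\alpha)$, proves the lemma.
\end{proof}

\subsection{From bridges to pairs of pants}

\begin{lemma}\label{l-C}
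We have
\[
\E\Big[\mathbf 1_{\{\sys(X)\geq g^{-2}\}}\sum_{|\sigma|\leq R}W(\sigma)\Big]\prec\frac{(\ln g)^3}g.
\]
\end{lemma}

\begin{proof}
Let $\sigma$ be a bridge from $\alpha$ to $\beta$, and cut $X$ along $\alpha\cup\beta$. A regular neighborhood of $\sigma$ and the one or two boundary circles that it meets straightens to a geodesic pair of pants $P\supset\sigma$ whose interior embeds in $X$. Both $\alpha$ and $\beta$ are cuffs of $P$. Either the three cuffs are distinct in $X$, or two coincide and the closure of $P$ is a one-holed torus. Let $l(P)$ be the length of the boundary of this closure. A pair of pants contains exactly six simple orthogeodesics, so each $P$ arises from at most $12$ bridges.

We check that $l(P)$ and the length of every cuff are at most $2|\sigma|+12$. Remove from $\sigma$ its initial piece of length $w(\alpha)$ and its final piece of length $w(\beta)$. Replace the boundary circles at its ends by the parallel circles of $\partial C(\alpha)$ and $\partial C(\beta)$ through the new endpoints, which are longer by at most $3$. Up to homotopy, the three cuffs together run twice along the shortened arc and twice along each circle. So their total length is at most $2|\sigma|+12$, unless $\sigma$ joins the two sides of $\alpha=\beta$. In that case two cuffs equal $\alpha$, with $\ell(\alpha)\leq|\sigma|$. The third runs twice along the arc and once along each circle, so $l(P)\leq2|\sigma|+6$.

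Consequently
\[
W(\sigma)\prec e^{-l(P)/2}\prod_\kappa\Big(1+\frac1{\ell(\kappa)}\Big)^2,
\]
where $\kappa$ runs over the distinct cuffs of $P$. We need only consider pants whose cuff lengths lie in $J=[g^{-2},2R+12]$. The cuffs form a separating multi-curve, so we may apply \eqref{e-int}, \eqref{e-sinh} and \eqref{e-sep}. Since $V_{0,3}(x)=1$, a cuff contributes one factor $\frac{\sinh(x/2)}{x/2}$ if it lies in the boundary of the closure of $P$, and none otherwise. The expectation is therefore $O\big((K_1^3+K_1K_2)/g\big)$, where
\begin{gather*}
K_1=\int_J\Big(1+\frac1x\Big)^2e^{-x/2}\sinh\frac x2\,dx\prec\ln g,\\
K_2=\int_J\Big(1+\frac1x\Big)^2x\,dx\prec(\ln g)^2.\qedhere
\end{gather*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{mt-ns}]
By \eqref{e-buser} and \eqref{e-short}, the surfaces with $\sys(X)<g^{-2}$ contribute $O(e^L/g^3)$ and $O(e^{2L}/g^2)$ to the two expectations. On all other surfaces, Lemmas \ref{l-A} and \ref{l-B} give
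\[
\frac{N^{ns}(X,L)}{e^L}+\frac{Z(X,L)}{e^{2L}}\prec(\ln g)^3\sum_{|\sigma|\leq R}W(\sigma).
\]
Now apply Lemma \ref{l-C}.
\end{proof}

\section{PGT for Weil-Petersson random surfaces}\label{sec-random}

Theorems \ref{mt-1} and \ref{mt-E} both come from one estimate for the small eigenvalues.

\begin{proposition}\label{p-density}
We have
\[
\E\Big[\sum_{0<\lambda_j<\frac14}g^{4s_j}\Big]\prec g^3(\ln g)^7.
\]
\end{proposition}

\begin{proof}
Take $L=4\ln g$ and $h=1$ in Proposition \ref{p-explicit}. By \eqref{e-short} the error term has expectation $O(g^3)$. By Lemma \ref{l-simple} and Theorem \ref{mt-ns},
\[
\E\Big[\sum_{\gamma\in\sP(X)}\chi(\ell(\gamma))\Big]-\int\chi\,d\mu\prec\frac{L^2}gM(L+1)+\E[N^{ns}(X,L+1)]\prec g^3(\ln g)^6.
\]
Finally, $I(s_j)\asymp g^{4s_j}/\ln g$ by \eqref{e-I}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mt-1}]
By Proposition \ref{p-density} and Markov's inequality, the probability that $s_j>\frac34+\eps$ for some $j\geq1$ is $O(g^{-4\eps}(\ln g)^7)$. (This is the $\frac3{16}$ theorem of \cite{WX22,LW24}.) By \eqref{e-short}, the probability that $S(X)>g$ is $O(1/g)$. Outside these two events there are $O(g)$ eigenvalues below $\frac14$, by Lemma \ref{l-weyl}. Theorem \ref{t-pgt} then gives $|\pi_X(t)-\Li(t)|\prec g\,t^{\frac34+\eps}$ for all $t>2$, with a constant independent of $\eps$.
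\end{proof}

\begin{proof}[Proof of Theorem \ref{mt-E}]
If $t\geq g^4$, then $t^{s_j}\leq t\,g^{4s_j-4}$. So Theorem \ref{t-pgt}, Proposition \ref{p-density} and \eqref{e-short} give
\[
\E\big[\,|\pi_X(t)-\Li(t)|\,\big]\prec g\,t^{\frac34}+\frac t{\ln t}\cdot\frac{(\ln g)^7}g.
\]
This proves the first assertion, and also the second for those $g$ with $t(g)\geq g^5$.

For the remaining $g$ we have $L=\ln t\leq5\ln g$ and $L\to\infty$. Abbreviate $M=M(L)$ and $N^s=N^s(X,L)$. The square $(N^s)^2$ counts ordered pairs of simple closed geodesics, which are equal, disjoint or crossing. By Theorem \ref{mt-ns}, $\E[Z(X,L)]=o(M^2)$. Hence Lemma \ref{l-simple} gives
\[
\E[N^s]=(1+o(1))M,\qquad\E[(N^s)^2]\leq(1+o(1))M^2,
\]
and so $\E[(N^s-M)^2]=o(M^2)$. Also $\E[N^{ns}(X,L)]=o(M)$ by Theorem \ref{mt-ns}. Therefore $\E[\,|N(X,L)-M|\,]=o(M)$, and $2M\sim\Li(t)$ finishes the proof.
\end{proof}

\section{Weil-Petersson volumes with a long boundary}\label{sec-vol}

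We prove Theorem \ref{mt-vol} and deduce that long simple geodesics are rare.

\begin{proof}[Proof of Theorem \ref{mt-vol}]
For every real $u$, the function
\[
\frac{H(u,x)}{\cosh\frac x2}=\frac{1+e^{-u/2}/\cosh\frac x2}{\cosh\frac x2+\cosh\frac u2}
\]
decreases in $x\geq0$. Also $H(u,x+y_j)+H(u,x-y_j)=H(u+y_j,x)+H(u-y_j,x)$. So for fixed $y$, the right side of \eqref{e-rec} equals $f(x)\cosh\frac x2$ with $f$ non-increasing. Then
\[
\frac{x\,V_{g,n}(x,y)}{2\sinh\frac x2}=\frac{\int_0^xf(\tau)\cosh\frac\tau2\,d\tau}{\int_0^x\cosh\frac\tau2\,d\tau}
\]
is a running average of $f$, and is non-increasing too. By symmetry this proves the first assertion.

Next apply \eqref{e-rec} to $V_{g,n+1}$ at the point $(0,x,0,\dots,0)$. Keep only the term $j=2$, and in it only the range $x\leq u\leq2x$. There $H(u,x)\geq\frac12e^{(x-u)/2}$ and $\sinh\frac u2\geq e^{(u-x)/2}\sinh\frac x2$. As $H$ is even in its second variable, we obtain
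\begin{align*}
\frac{2\sinh\frac x2}x\,v_{g,n+1}(x,0,\dots,0)&\geq\int_x^{2x}H(u,x)\cdot2\sinh\frac u2\cdot v_{g,n}(u,0,\dots,0)\,du\\
&\geq x\sinh\frac x2\cdot v_{g,n}(2x,0,\dots,0).\qedhere
\end{align*}
\end{proof}

\begin{proposition}\label{p-long}
For $L\geq2$ we have $\E[N^s(X,L)]\prec(g/L^2)^2M(L)$.
\end{proposition}

\begin{proof}
Monotonicity, two uses of the inequality in Theorem \ref{mt-vol}, and \eqref{e-ratio} give
\[
v_{g,n}(x_1,\dots,x_n)\leq\frac{256}{x_1^4}V_{g,n+2}\prec\frac{(2g-2+n)^2}{x_1^4}V_{g,n}.
\]
Repeat the proof of Lemma \ref{l-simple} with $k=1$. For $x\geq L/2$, use this bound in place of \eqref{e-sinh} on a complementary piece of largest genus. We get
\[
\E[N^s(X,L)]\prec M(L/2)+\frac{g^2}{L^4}M(L),
\]
and $M(L/2)\prec e^{-L/2}M(L)\prec L^{-4}M(L)$.
\end{proof}

\section{Proof of Theorem \ref{mt-geodesic}}\label{sec-last}

In both parts $L\to\infty$. So by Theorem \ref{mt-E}, the ratio $N(X,L)/M(L)$ tends to $1$ in mean, and hence in probability.

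\subsection{Lengths below $\sqrt g$}
Suppose that $L^2/g\to0$. Then $\E[N(X,L)]\sim M(L)$ by the above, and $\E[N^s_{nsep}(X,L)]\sim M(L)$ by Lemma \ref{l-simple}. Thus
\[
\theta(g):=\frac{\E[N(X,L)-N^s_{nsep}(X,L)]}{M(L)}\to0.
\]
Put $\delta(g)=\sqrt{\theta(g)}+\frac1g$. Since $N\geq N^s_{nsep}$, Markov's inequality gives
\[
\Prob\Big(N(X,L)-N^s_{nsep}(X,L)\geq\tfrac12\delta(g)M(L)\Big)\leq2\sqrt{\theta(g)}\to0.
\]
As $N(X,L)\geq\frac12M(L)$ with probability tending to $1$, Part (1) follows.

\subsection{Lengths above $\sqrt g$}
Suppose that $L^2/g\to\infty$. By Proposition \ref{p-long} and Markov's inequality,
\[
\Prob\Big(N^s(X,L)\geq\frac g{2L^2}M(L)\Big)\prec\frac g{L^2}\to0.
\]
Again $N(X,L)\geq\frac12M(L)$ with probability tending to $1$. Since $1-N^{ns}/N=N^s/N$, Part (2) follows. \qed

\end{document}
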